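\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Question}[Th]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\lio}{\boldsymbol{\lambda}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\one}{\mathbf{1}}

\title{M\"obius disjointness in one model and in all models\\ of an ergodic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
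El Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue proved that if one model of an ergodic automorphism $R$ has the strong MOMO property, then all uniquely ergodic models of $R$ are M\"obius disjoint. We give this theorem its optimal form: for aperiodic $R$ and any bounded weight, the ordinary MOMO property of one model is necessary and sufficient for the disjointness of all strictly ergodic models. We verify the condition for horocycle flows, for ergodic unipotent flows on finite volume quotients of semisimple groups, and for weakly mixing flows with Ratner's property. We also show that every ergodic automorphism, whatever its entropy, has a strictly ergodic model which is logarithmically M\"obius disjoint. Under Sarnak's conjecture, every ergodic automorphism has a M\"obius disjoint strictly ergodic model, and all its strictly ergodic models are M\"obius disjoint exactly when its entropy is zero.
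\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Sarnak's conjecture and models}
A topological system $(X,T)$ is a homeomorphism of a compact metric space. Throughout, $\bfu\colon\N\to\C$ satisfies $|\bfu|\le1$. A point $x\in X$ has the \emph{Sarnak property} if
\begin{equation}\label{sarnak}
\frac1N\sum_{n\le N}f(T^nx)\bfu(n)\longrightarrow0\quad\text{for all }f\in C(X),
\end{equation}
and the system has it if all its points do. When $\bfu$ is the M\"obius function $\mob$, one speaks of \emph{M\"obius disjointness}. Sarnak \cite{Sa} conjectured it for all systems of zero topological entropy.

Let $R$ be an ergodic automorphism of a standard probability space $(Z,\kappa)$. It has many uniquely ergodic models, and even many strictly ergodic (that is, uniquely ergodic and minimal) ones. The paper \cite{AKLR} is built around the following problem.

\begin{Question}\label{q}
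If one uniquely ergodic model of $R$ is M\"obius disjoint, must all of them be?
\end{Question}

\paragraph{Key properties}
Below, $0=b_0<b_1<\cdots$ is an arbitrary sequence of integers with $b_{k+1}-b_k\to\infty$. A \emph{jump} of a sequence $(x_n)\subset X$ is an index $n$ with $x_{n+1}\ne Tx_n$. The sequence $(x_n)_{n\ge1}$ is \emph{orbital} if its jumps lie in some $(b_k)$. The system has the \emph{MOMO property} if
\[
\frac1{b_K}\sum_{n\le b_K}f(x_n)\bfu(n)\longrightarrow0
\]
for all such $(b_k)$, $(x_n)$ and all $f\in C(X)$. It has the \emph{strong MOMO property} if, for all $(b_k)$ and $f$,
\[
\frac1{b_K}\sum_{k<K}\Big\|\sum_{b_k<n\le b_{k+1}}\bfu(n)\,f\circ T^n\Big\|_\infty\longrightarrow0 .
\]
For $f=1$ this is a condition on $\bfu$ alone:
\begin{equation}\label{S}
\frac1{b_K}\sum_{k<K}\Big|\sum_{b_k<n\le b_{k+1}}\bfu(n)\Big|\longrightarrow0\quad\text{for all }(b_k).
\end{equation}
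It holds for $\mob$ and for the Liouville function $\lio$, by Matom\"aki and Radziwi\l\l\ \cite{MR}. The main theorem of \cite{AKLR} is the equivalence of three properties of $R$.
\begin{description}
\item[P1] Some system with the strong MOMO property has an invariant measure yielding an automorphism isomorphic to $R$.
\item[P2] In any system, a point has the Sarnak property whenever the measures for which it is quasi-generic lie in the convex hull of finitely many measures, each yielding an automorphism isomorphic to $R$.
\item[P3] All uniquely ergodic models of $R$ have the strong MOMO property.
\end{description}

Later work has widened the class of systems to which the conclusion applies: to countably many measures in \cite{KLR}, and to arbitrary families of ergodic measures in \cite{ADKL}. Strong MOMO remains the hypothesis there. We ask instead how much of that hypothesis is needed, and when it holds.

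\paragraph{Main result}
Extend $\bfu$ to a two-sided sequence, and let $\sigma$ be the shift and $\pi_n$ the $n$th coordinate. A \emph{Furstenberg system} of $\bfu$ is a limit point of the measures $\frac1N\sum_{n\le N}\delta_{\sigma^n\bfu}$. Consider four further properties of $R$.
\begin{description}
\item[Q1] Some system with the MOMO property has an invariant measure yielding an automorphism isomorphic to $R$.
\item[Q2] We have $\int\pi_0\otimes f\,d\rho=0$ for every $f\in L^1(\kappa)$ and every joining $\rho$ of a Furstenberg system of $\bfu$ with $R$.
\item[Q3] All uniquely ergodic models of $R$ have the MOMO property.
\item[Q4] All strictly ergodic models of $R$ have the Sarnak property.
\end{description}

\begin{Main}
Let $R$ be ergodic and aperiodic. Then Q1, Q2, Q3 and Q4 are equivalent. Properties P1--P3 hold if and only if Q1--Q4 hold and $\bfu$ satisfies \eqref{S}. In particular, for $\mob$ and for $\lio$ all seven properties are equivalent.
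\end{Main}

The essential implication is Q4 $\Rightarrow$ Q1. The converse implication in \cite{AKLR} tests the Sarnak property on a non-minimal system with up to three ergodic measures, whereas we have to produce a correlating point inside a strictly ergodic model. The equivalence of Q1--Q3 is a short application of the lifting lemma of \cite{KKLR}, in the manner of \cite[Proposition D]{GoLR}.

Aperiodicity cannot be omitted. The function $\bfu(n)=(-1)^{n+\lfloor\sqrt n\rfloor}$ satisfies \eqref{S}, and the rotation on two points satisfies Q4 but not Q3.

\paragraph{One model}
Much less is needed for the existence of a single disjoint model.

\begin{Th}\label{one}
Every ergodic automorphism $R$ has a strictly ergodic model $(X,T)$ such that, for some $\cN\subset\N$ of logarithmic density one,
\[
\lim_{\cN\ni N\to\infty}\Big\|\frac1N\sum_{n\le N}\mob(n)\,f\circ T^n\Big\|_\infty=0\quad\text{for all }f\in C(X).
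\]
If the Pinsker factor of $R$ satisfies P1 for $\mob$, for instance if $R$ is a K-automorphism, then the model can be chosen so that $\cN=\N$.
\end{Th}

By partial summation, this model is logarithmically M\"obius disjoint, uniformly in the point. In zero entropy the first assertion holds in every uniquely ergodic model, by \cite{FH,GLR}, and we use that result. In positive entropy, the closest result is due to Downarowicz and Serafin \cite{DS}. They constructed strictly ergodic, uniformly M\"obius disjoint subshifts of positive entropy, without prescribing the isomorphism type.

\paragraph{Zero entropy: flows}
Horocycle flows are the example that leads to Question~\ref{q} in \cite{AKLR}. They are M\"obius disjoint \cite{BSZ}, but their positive time maps are all isomorphic, so criteria based on disjointness of powers do not apply. Their MOMO property is asked about in \cite{AKLR} and \cite[Question 5]{FKL}, and the strong version is listed as open in \cite{ADKL}. Uniform convergence in \eqref{sarnak} was obtained in \cite{GLR} along a set of logarithmic density one.

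The next criterion allows isomorphic powers. We call $\alpha\in\R$ an eigenvalue of a flow $(W_t)$ if $\va\circ W_t=e^{2\pi i\alpha t}\va$ for some $0\ne\va\in L^2$ and all $t$.

\begin{Th}\label{flows}
Let $\bfu$ be multiplicative and satisfy \eqref{S}. Let $(R_t)_{t\in\R}$ be an ergodic measurable flow. Assume that, for all positive integers $a\neq b$, no ergodic joining of the flows $(R_{at})$ and $(R_{bt})$ has a nonzero rational eigenvalue. Then $R_1$ satisfies P1--P3.
\end{Th}

\begin{Cor}\label{horo}
Let $\bfu$ be as in Theorem~\ref{flows}, and let $(R_t)$ be either
\begin{itemize}
\item an ergodic unipotent flow on $G/\Gamma$, where $\Gamma$ is a lattice in a connected semisimple Lie group $G$, or
\item a weakly mixing flow with the finite extension joining property, in particular one with Ratner's property.
\end{itemize}
Then, for $s\ne0$, all uniquely ergodic models of $R_s$ have the strong MOMO property. In particular, for the horocycle flow $(T_t)$ on a compact quotient $X$ of $\mathrm{SL}_2(\R)$ and $f\in C(X)$,
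\[
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}\ \sup_{x\in X}\Big|\frac1H\sum_{h\le H}\mob(n+h)f(T_{sh}x)\Big|=0,
\]
and the M\"obius disjointness of $T_s$ is uniform in $x$.
\end{Cor}

\paragraph{Consequences: positive entropy}
Both \cite{AKLR} and \cite{DS} ask whether all uniquely ergodic models of a positive entropy automorphism can be M\"obius disjoint. The Main Theorem turns this into a question about the entropy of $\mob$.

\begin{Cor}\label{entropy}
Let $\bfu$ take finitely many values and have mean zero. The following are equivalent:
\begin{itemize}
\item some Furstenberg system of $\bfu$ has positive entropy;
\item every ergodic automorphism of positive entropy has a strictly ergodic model without the Sarnak property.
\end{itemize}
\end{Cor}

Sarnak's conjecture implies the strong MOMO property of all zero entropy systems \cite{AKLR}. It also implies that the Furstenberg systems of $\mob$ have positive entropy \cite{KKLR}. So Theorem~\ref{one} and Corollary~\ref{entropy} give the following.

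\begin{Cor}\label{answer}
Assume Sarnak's conjecture. Then every ergodic automorphism $R$ has a strictly ergodic model which is uniformly M\"obius disjoint, and the answer to Question~\ref{q} is positive for $R$ if and only if $h(R)=0$.
\end{Cor}

The first assertion is contrary to the guess made in \cite{DS}. Note that we do not settle Question~\ref{q} for $\mob$ unconditionally. What we prove is that it has a negative answer for every nontrivial K-automorphism, unless all Furstenberg systems of $\mob$ have zero entropy. For other weights no assumption is needed. There are normal completely multiplicative functions with values $\pm1$ \cite{Fi}, and for each of them the subshifts of \cite{DS} give a negative answer, by Corollary~\ref{entropy}.

Standard facts on joinings and entropy are used as in \cite{Gl}.

\section{Sarnak property in all models of an ergodic system}

\subsection{MOMO and strong MOMO}
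For a system $(X,T)$ and $f\in C(X)$, put
\[
\Delta_H(f,N):=\frac1N\sum_{n\le N}\Big\|\frac1H\sum_{h\le H}\bfu(n+h)\,f\circ T^h\Big\|_\infty .
\]
Suppose that $(x_n)_{1\le n\le N}$ has at most $J\ge1$ jumps and that $A\subset[1,N]$ is a union of at most $J$ intervals of integers. Then
\begin{equation}\label{basic}
\frac1N\Big|\sum_{n\in A}f(x_n)\bfu(n)\Big|\le\Delta_H(f,N)+\frac{4HJ}N\|f\|_\infty .
\end{equation}
Indeed, write the sum as $\frac1H\sum_{m\in\Z}\sum_{n\in A\cap(m,m+H]}$. Among the $m$ giving a nonempty inner sum, all but at most $4HJ$ belong to $[1,N]$ and are such that $(m,m+H]$ lies in $A$ and contains no jump.

\begin{Lemma}\label{momo}
Let $(X,T)$ be any topological system.
\begin{enumerate}
\item[(i)] The MOMO property implies $\frac1N\sum_{n\le N}f(x_n)\bfu(n)\to0$ for all orbital $(x_n)$ and $f\in C(X)$.
\item[(ii)] The strong MOMO property is equivalent to the MOMO property together with \eqref{S}.
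\item[(iii)] The strong MOMO property implies $\lim_H\limsup_N\Delta_H(f,N)=0$ for all $f\in C(X)$. For $f=1$, condition \eqref{S} suffices.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose the averages stay away from zero along $(N_i)$. By the MOMO property, the distance from $N_i$ to $\{b_k\}$ tends to infinity. We may therefore insert a sparse subsequence of $(N_i)$ into $(b_k)$, and this contradicts the MOMO property.

(ii) One direction is clear. For the other (compare the fibrewise change of joinings in \cite{GoLR}), put
\[
s_k:=\sum_{b_k<n\le b_{k+1}}\bfu(n)f\circ T^n,\qquad a_k^\omega:=\max_X\operatorname{Re}(\omega s_k),\qquad\omega\in\{\pm1,\pm i\}.
\]
The MOMO property, applied to the orbits of maximizing points, gives $\sum_{k<K}a_k^\omega=o(b_K)$. Integrating $s_k$ against an invariant measure gives
\[
a_k^\omega\ge-\|f\|_\infty\Big|\sum_{b_k<n\le b_{k+1}}\bfu(n)\Big| .
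\]
Hence $\sum_{k<K}|a_k^\omega|=o(b_K)$ by \eqref{S}. Finally, $\|s_k\|_\infty\le\sum_\omega|a_k^\omega|$.

(iii) Suppose $\limsup_N\Delta_H(f,N)>\vep$ for arbitrarily large $H$. For each such $H$ there are arbitrarily large $N$, and a residue class modulo $H$, such that the norms $\|\sum_{h\le H}\bfu(n+h)f\circ T^{h}\|_\infty$, over $n\le N$ in that class, add up to more than $\vep N$. Let $(b_k)$ run through these progressions, with $H\to\infty$, on successive and rapidly growing intervals. Then the convergence defining strong MOMO fails for $f$.
\end{proof}

By (ii), P1 is equivalent to Q1 together with \eqref{S}. It remains to prove the equivalence of Q1--Q4.

\subsection{Proof of Q1 $\Longrightarrow$ Q2 $\Longrightarrow$ Q3 $\Longrightarrow$ Q4}
We use the lifting lemma of \cite{KKLR}, restated as \cite[Theorem 2.1]{GoLR}. Let $\nu$ be an invariant measure of a topological system $(Y,S)$, and let $\rho$ be a joining of a Furstenberg system of $\bfu$ with $\nu$. The lemma provides an orbital sequence $(y_n)\subset Y$ such that $\frac1N\sum_{n\le N}\delta_{(\sigma^n\bfu,y_n)}\to\rho$ along a subsequence.

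If $(Y,S,\nu)$ is as in Q1, this and Lemma~\ref{momo}(i) give $\int\pi_0\otimes f\,d\rho=0$ for $f\in C(Y)$, and so for $f\in L^1(\nu)$. This is Q2.

If $(y_n)$ is an orbital sequence in a uniquely ergodic model of $R$, every limit point of the above empirical measures is a joining of a Furstenberg system with that model. So Q2 implies Q3. Orbits are orbital sequences, so Q3 implies Q4 by Lemma~\ref{momo}(i).

\subsection{Models defined by one function}\label{coding}
Let $I=[-1,1]$ and $\Omega=I^\Z$. For a measurable $g\colon Z\to I$, set
\[
\iota_g(z):=(g(R^nz))_{n\in\Z},\qquad m_g:=(\iota_g)_*\kappa,\qquad X_g:=\operatorname{supp}m_g .
\]
These functions form a complete space for the $L^1$ distance, and $g\mapsto m_g$ is continuous for the weak$^*$ topology.

Fix a dense sequence $(\chi_i)$ in $L^1(\kappa)$. Let $O_k$ be the set of $g$ such that each of $\chi_1,\dots,\chi_k$ is at distance less than $1/k$ from some $\psi\circ g$ with $\psi\in C(I)$. This set is open. It contains every $g$ which is injective on a conull set, since such a $g$ generates the $\sigma$-algebra of $Z$. If $g\in\bigcap_kO_k$, then $\iota_g$ is an isomorphism. A uniquely ergodic system whose measure has full support is minimal. Therefore:
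\begin{equation}\label{model}
\parbox{.85\textwidth}{if $g\in\bigcap_kO_k$ and $(X_g,\sigma)$ is uniquely ergodic, then $(X_g,\sigma)$ is a strictly ergodic model of $R$.}
\end{equation}
As in the usual proofs of the Jewett--Krieger theorem, we will obtain $g$ by successive changes on towers of small measure.

\subsection{Proof of Q4 $\Longrightarrow$ Q1}
By Lehrer's theorem \cite{Le}, $R$ has a topologically mixing, strictly ergodic model $(Y,S,\nu)$. We may take $Y$ to be a Cantor set.\footnote{Otherwise, take the invariant algebra generated by a countable base of sets with null boundary, modulo null sets, and pass to its Stone space. Indicators of these sets have uniformly convergent ergodic averages, and the non-null ones have nonempty interior. Hence strict ergodicity and mixing are preserved.} Identify $(Z,\kappa,R)$ with $(Y,\nu,S)$.

Suppose that $(Y,S)$ lacks the MOMO property. Then there are $c>0$, an orbital sequence $(y_n)$ and a continuous $f\colon Y\to(-1,1)$ with
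\begin{equation}\label{bad}
\limsup_{N\to\infty}\frac1N\Big|\sum_{n\le N}f(y_n)\bfu(n)\Big|>2c .
\end{equation}
We show that Q4 fails.

Let $\mathcal G$ be the set of injective continuous $g\colon Y\to(-1,1)$ with $\|g-f\|_1<c$. On a Cantor set, injective functions are uniformly dense among real continuous ones, so $\mathcal G\ne\emptyset$. For continuous $g$, the system $X_g=\iota_g(Y)$ is strictly ergodic.

\begin{Lemma}\label{insert}
Let $g\in\mathcal G$, $\eta>0$ and $M\in\N$. Let $U,V\subset\Omega$ be open, with $X_g\subset U$ and $X_g\cap V\ne\emptyset$. Then there are $g'\in\mathcal G$, $x\in X_{g'}\cap V$ and $N\ge M$ such that
\[
\|g'-g\|_1<\eta,\qquad X_{g'}\subset U,\qquad\Big|\sum_{n=1}^Nx_n\bfu(n)\Big|>cN .
\]
\end{Lemma}

\begin{proof}
Choose $y_*\in Y$ with $\iota_g(y_*)\in V$. Call $(w_n)\subset Y$ a $\delta$-chain if $d(Sw_n,w_{n+1})<\delta$ for all $n$. By compactness, there is $\delta>0$ such that, for every two-sided $\delta$-chain, the sequence $(g(w_n))$ lies in $U$, and lies in $V$ if $w_0=y_*$. Applying mixing to a finite cover by small open sets, we find $\ell$ such that any two points are joined by $\delta$-chains with any prescribed number $\ge\ell$ of steps.

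Change an initial segment of $(y_n)$, and $\ell$ terms at each later jump, to obtain a $\delta$-chain $(w_n)_{n\ge0}$ with $w_0=y_*$. The changes have density zero, and $(y_n)$ is equidistributed for $\nu$ by unique ergodicity. So \eqref{bad} and $\|g-f\|_1<c$ yield $N\ge M$ with
\[
\Big|\sum_{n=1}^Ng(w_n)\bfu(n)\Big|>cN .
\]

Fix $p\in Y$. Keep only $w_0,\dots,w_N$, and extend them to a $\delta$-chain indexed by $[-\ell,N+\ell]$, with $w_{-\ell}=S^{-\ell}p$ and $w_{N+\ell}=S^{N+\ell}p$. Let $C$ be a clopen neighbourhood of $p$ such that the sets $S^nC$, $-\ell-1\le n\le N+\ell+1$, are disjoint and have diameter less than $\delta$. Define a continuous map $\theta\colon Y\to Y$ by
\[
\theta=w_n\ \text{ on }S^nC\quad(-\ell\le n\le N+\ell),\qquad\theta=\mathrm{id}\ \text{ elsewhere}.
\]
It sends every orbit to a $\delta$-chain. Hence $X_{g\circ\theta}\subset U$. The point $\iota_{g\circ\theta}(p)$ lies in $V$, and its $n$th coordinate is $g(w_n)$ for $1\le n\le N$. By shrinking $C$ we make $\|g\circ\theta-g\|_1$ as small as we wish. Thus $g\circ\theta$ has all the required properties except injectivity. They survive small uniform perturbations, so we may take for $g'$ a nearby injective function.
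\end{proof}

Start from any $g_0\in\mathcal G$, with $U_0=V_0=\Omega$ and with $B_0$ the whole space of functions. At step $k$, apply Lemma~\ref{insert} to $g_{k-1},U_{k-1},V_{k-1}$. This gives $g_k\in\mathcal G$ in the interior of $B_{k-1}$, a point $x\in X_{g_k}\cap V_{k-1}$, and $N_k\ge k$. Then choose:
\begin{itemize}
\item an open $U_k\supset X_{g_k}$, with $\overline{U_k}\subset U_{k-1}$, such that the set of invariant measures carried by $\overline{U_k}$ has diameter less than $1/k$ in a fixed weak$^*$ metric (possible by compactness and the unique ergodicity of $X_{g_k}$);
\item an open $V_k\ni x$, with $\overline{V_k}\subset V_{k-1}$, such that $|\sum_{n=1}^{N_k}x'_n\bfu(n)|\ge cN_k$ for all $x'\in\overline{V_k}$;
\item a closed ball $B_k\subset B_{k-1}\cap O_k$, centred at $g_k$ and of positive radius less than $1/k$, such that $m_g(V_k)>0$ for all $g\in B_k$ (an open condition on $g$).
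\end{itemize}

The functions $g_k$ converge to some $g\in\bigcap_kB_k$. For $l\ge k$, the measure $m_{g_l}$ is carried by $\overline{U_k}$, and hence so is $m_g$. Therefore $X_g$ is uniquely ergodic, and by \eqref{model} it is a strictly ergodic model of $R$. The compact sets $X_g\cap\overline{V_k}$ are nonempty and decreasing. At a point of their intersection, \eqref{sarnak} fails for the function $\pi_0$. This proves the Main Theorem.\qed

\subsection{Models of positive entropy systems}
\begin{proof}[Proof of Corollary~\ref{entropy}]
If all Furstenberg systems have zero entropy, they are disjoint from Bernoulli shifts. As $\bfu$ has mean zero, Bernoulli shifts then satisfy Q2, and hence Q4.

Now let $\xi$ be a Furstenberg system of positive entropy. Under $\xi$, the function $\pi_0$ is not measurable with respect to the $\sigma$-algebra $\mathcal P$ generated by $(\pi_n)_{n<0}$. So one of $\operatorname{Re}\pi_0$, $\operatorname{Im}\pi_0$, call it $W$, is not $\mathcal P$-measurable.

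We use the classical randomized quantile transform. Let $(\zeta_n)$ be i.i.d., uniform on $[0,1]$ and independent of $(\pi_n)$. Let $\beta$ be the conditional law of $W$ given $\mathcal P$, and put
\[
V_0:=\beta\big((-\infty,W)\big)+\zeta_0\,\beta(\{W\}).
\]
Define $V_n$ by shifting. Given $(\pi_n,\zeta_n)_{n<0}$, the variable $V_0$ is uniform, so the $V_n$ are i.i.d. Given $\mathcal P$, the variable $W$ is a nondecreasing function of $V_0$, and with positive probability this function is not a.e.\ constant. Hence
\[
\E\big[W(\one_{V_0>1-t}-t)\big]>0\qquad(0<t<1).
\]
So the Bernoulli shift $B(t,1-t)$ violates Q2. If $h(R)>0$, then by Sinai's theorem this shift is a factor of $R$ for small $t$. Extending the joining relatively independently over this factor shows that $R$ violates Q2, and hence Q4.
\end{proof}

\section{Constructing one M\"obius disjoint model}

In this section $\bfu=\mob$. We need three known results.
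\begin{description}
\item[(D)] $\sup_\alpha|\sum_{n\le M}\mob(n)e^{2\pi in\alpha}|=O(M/\log M)$ (Davenport \cite{Da}).
\item[(F)] Rotations on finite cyclic groups have the strong MOMO property (\cite{MRT}, see \cite[Section 4.1]{AKLR}).
\item[(L)] If $(Y,S)$ is uniquely ergodic with zero entropy and $f\in C(Y)$, then
\[
\lim_{H\to\infty}\limsup_{M\to\infty}\frac1{\log M}\sum_{N\le M}\frac{\Delta_H(f,N)}N=0 .
\]
Up to a partial summation, this is deduced in \cite[Sections 3 and 4]{GLR} from the theorem of Frantzikinakis and Host \cite{FH}.
\end{description}
By (F), we may assume in Theorem~\ref{one} that $R$ is aperiodic. The plan is to overwrite the orbit segments which correlate with $\mob$ by periodic repetitions of one typical segment.

\subsection{Typical orbits and their periodizations}
For a sequence $a=(a_n)_{n\ge1}$ and $\gamma\ge0$, define the seminorms
\[
\langle a\rangle_{N,\gamma}:=\max_{\bfv\in\{1,\mob\}}\ \max_A\ \frac1N\Big|\sum_{n\in A}a_n\bfv(n)\Big|,\qquad\langle a\rangle_N:=\langle a\rangle_{N,0}.
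\]
Here $A$ runs over unions of at most $\gamma N+1$ subintervals of $[1,N]$. The running index inside the brackets is always $n$.

Call $\cE\subset\N$ \emph{$\vep$-thin} if $\sum_{N\in\cE,\,N\le M}1/N\le\vep\log M$ for all $M\ge1$. A set of upper logarithmic density less than $\vep$ becomes $\vep$-thin once finitely many elements are removed.

\begin{Lemma}\label{typical}
Let $\va\colon Z\to\R$ be bounded and Borel, with mean zero, and let $\vep>0$. There are $\gamma>0$ and an $\vep$-thin set $\cE$ with the following properties.
\begin{enumerate}
\item[(a)] For a.e.\ $z$, all sufficiently large $N\notin\cE$ and all $|m|\le N$, we have $\langle\va(R^{m+n}z)\rangle_{N,\gamma}\le\vep$.
\item[(b)] As $q\to\infty$, the measure of the set of $z$ such that
\[
\langle\va(R^{(m+n)\bmod q}z)\rangle_N\le\vep\quad\text{for all }m\in\Z\text{ and all }N\ge q,\ N\notin\cE,
\]
tends to one.
\end{enumerate}
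If the Pinsker factor of $R$ satisfies P1, we can take $\cE=\emptyset$.
\end{Lemma}

\begin{proof}
Let $\eta=\vep/10$. Let $\tau\colon Z\to Y$ be the factor map onto a uniquely ergodic model $(Y,S)$ of the Pinsker factor. We first write $\va=\va_0+\va_1+\va_2$, with bounded terms, where
\begin{itemize}
\item $\va_0=f\circ\tau$ for some $f\in C(Y)$ of mean zero;
\item $\|\va_2\|_1<\eta$;
\item for some $C,c>0$, all $N$ and all complex $a_n$ with $|a_n|\le1$,
\begin{equation}\label{azuma}
\kappa\Big(\Big|\sum_{n\le N}a_n\,\va_1\circ R^n\Big|>\eta N\Big)\le Ce^{-cN}.
\end{equation}
\end{itemize}
This is a martingale approximation in the style of Gordin. Approximate $\va$ in $L^1$ by a mean zero function $\psi$, measurable for a finite partition $P$. The $\sigma$-algebras $\mathcal F_j=\bigvee_{i\ge j}R^{-i}P$ decrease to a $\sigma$-algebra $\mathcal F_\infty$ contained in the Pinsker algebra. For large $j$, the function $\E[\psi|\mathcal F_j]$ is close in $L^1$ to $\E[\psi|\mathcal F_\infty]$, and so to some $\va_0$ as above. Put
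\[
\va_1:=\psi-\E[\psi|\mathcal F_j]=\sum_{0\le i<j}d_i,\qquad d_i:=\E[\psi|\mathcal F_i]-\E[\psi|\mathcal F_{i+1}].
\]
Each $(d_i\circ R^n)_n$ is a bounded reverse martingale difference sequence, so \eqref{azuma} follows from the Azuma--Hoeffding inequality.

By unique ergodicity, (L) and Markov's inequality, there is $H$ such that $\|\frac1H\sum_{h\le H}f\circ S^h\|_\infty<\eta$ and the set $\{N:\Delta_H(f,N)>\eta\}$ has upper logarithmic density less than $\vep$. Remove finitely many of its elements to get an $\vep$-thin set $\cE$. If the Pinsker factor satisfies P1, hence P3, then by Lemma~\ref{momo}(iii) the set is finite for large $H$, and we take $\cE=\emptyset$.

Apply \eqref{basic} with the weights $1$ and $\mob$. For small $\gamma>0$ and all large $N\notin\cE$, we obtain
\begin{equation}\label{pinsker}
\langle f(y_n)\rangle_{N,\gamma}\le2\eta\quad\text{whenever }(y_n)_{n\le N}\text{ has at most }\gamma N+1\text{ jumps}.
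\end{equation}
Decrease $\gamma$ so that, for large $N$, the definition of $\langle\cdot\rangle_{N,\gamma}$ involves at most $e^{cN/2}$ sets $A$.

(a) The term $\va_0$ contributes at most $2\eta$, by \eqref{pinsker}. For a.e.\ $z$ and large $N$, the term $\va_1$ contributes at most $\eta$, by \eqref{azuma}, a union bound over $m,\bfv,A$, and the Borel--Cantelli lemma. The term $\va_2$ eventually contributes at most $\frac1N\sum_{|n|\le2N}|\va_2(R^nz)|<4\eta$.

(b) For large $q$, the term $\va_0$ again contributes at most $2\eta$. So does $\va_2$, on the set where $\sum_{0\le n<q}|\va_2(R^nz)|<\eta q$, and the measure of this set tends to one. For $\va_1$, consider
\[
\Sigma(M):=\sum_{n\le M}\va_1(R^{(m+n)\bmod q}z)\,\bfv(n)=\sum_{0\le j<q}a_j\,\va_1(R^jz),
\]
where the $a_j$ do not depend on $z$ and $|a_j|\le2\max(M,q)/q$. By \eqref{azuma}, we have $|\Sigma(M)|\le2\eta\max(M,q)$ outside a set of measure $Ce^{-cq}$.

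Impose this bound for both weights, all $m$ modulo $q$, and the following $O(q)$ values of $M$: the value $q$, and the integer parts of a sufficiently fine geometric progression up to $e^q$. This excludes a set of measure $O(q^2e^{-cq})$. Off that set, for large $q$,
\begin{equation}\label{partial}
|\Sigma(M)|\le3\eta\max(M,q)
\end{equation}
for all $M\le e^q$.

The bound \eqref{partial} also holds for $M>e^q$. For $\bfv=1$ this follows from periodicity and the case $M=q$. For $\bfv=\mob$, note that the Fourier coefficients of our $q$-periodic sequence have $\ell^1$ norm at most $\sqrt q\,\|\va_1\|_\infty$, so (D) gives $\Sigma(M)=O(M/\sqrt q)$. A sum over an interval is a difference of two sums $\Sigma(M)$. Hence $\va_1$ contributes at most $6\eta$.
\end{proof}

\subsection{The inductive construction}
We use the notation of Section~\ref{coding}. Fix real functions $\Phi_1,\Phi_2,\dots$ spanning a dense subspace of $C(\Omega)$. We arrange that $|\Phi_i|\le1$, that $\Phi_i$ depends only on the coordinates in $[-i,i]$, and that it is $1$-Lipschitz for the supremum distance. A \emph{jump} of a map $\theta$ between invariant subsets of $Z$ is a point $z$ with $\theta(Rz)\ne R\theta(z)$. In the rest of this section, the constants in $O(\cdot)$ are absolute.

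For $k\ge1$ we construct:
\begin{itemize}
\item an invariant conull Borel set $Z_k\subset Z_{k-1}$ and a Borel map $\theta_k\colon Z_k\to Z_{k-1}$;
\item an injective Borel function $g_k\colon Z_k\to I$ with $|g_k-g_{k-1}\circ\theta_k|\le2^{-k}$;
\item a closed ball $B_k\subset B_{k-1}\cap O_k$, centred at $g_k$, of positive radius less than $1/k$;
\item an integer $N_k>N_{k-1}$ with $N_k\ge4^k$, and a $2^{-k}$-thin set $\cE_k$.
\end{itemize}
To start, let $Z_0$ be the set of aperiodic points, $g_0$ any injective Borel function, $B_0$ the whole space, $N_0=1$ and $\cE_0=\emptyset$. Write
\[
\Theta_{j,k}:=\theta_j\circ\cdots\circ\theta_k,\qquad c_{i,k}:=\int\Phi_i\,dm_{g_{k-1}} .
\]
We require the bound
\begin{equation}\label{goal}
\langle\Phi_i(\sigma^nx)-c_{i,k}\rangle_N=O(2^{-k})
\end{equation}
for \emph{every} $x\in\iota_{g_k}(Z_k)$, in two ranges:
\begin{description}
\item[(A$_k$)] $i\le k$, $N\ge N_k$, $N\notin\cE_k$;
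\item[(B$_k$)] $i<k$, $N_{k-1}\le N\le N_k$, $N\notin\cE_{k-1}\cup\cE_k$.
\end{description}
A third condition keeps jumps from different steps apart:
\begin{description}
\item[(C$_k$)] For $1\le j\le k$, distinct jumps of $\Theta_{j,k}$ on one orbit are more than $N_{j-1}$ steps apart. Moreover $\kappa(G_k)>9/10$, where $G_k$ is the set of $z\in Z_k$ which, for each $1\le j\le k$, are more than $N_{j-1}$ steps away from every jump of $\Theta_{j,k}$.
\end{description}
Integrating (A$_k$), with $\bfv=1$, against $m_{g_k}$ gives
\begin{equation}\label{constants}
c_{i,k+1}=c_{i,k}+O(2^{-k})\qquad(i\le k).
\end{equation}

Assume step $k-1$ is done. Put $L=N_{k-1}$, $G=G_{k-1}$ (with $G_0=Z_0$) and $\vep=2^{-k}/k$. Apply Lemma~\ref{typical} to the functions
\[
\phi_i:=\Phi_i\circ\iota_{g_{k-1}}-c_{i,k},\qquad i\le k .
\]
Let $\gamma$ be the least of the resulting constants, and $\cE_k$ the union of the resulting sets.

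\paragraph{The periodic sequence}
By Lemma~\ref{typical}(b) and the ergodic theorem, there are $q>20(L+2)$ and $z_0\in G\cap R^{-(q-1)}G$ with two properties. First, the inequalities in (b) hold at $z_0$ for all $\phi_i$. Second, more than $4q/5$ of the points $z_0,\dots,R^{q-1}z_0$ lie in $G$.

Put $p_n:=R^{n\bmod q}z_0$. Call $n$ \emph{admissible} if $p_n\in G$ and $\operatorname{dist}(n,q\Z)>L+1$. More than half of the residues modulo $q$ are admissible. So for each $\ell\ge1$ we can fix $s(\ell)$ such that $s(\ell)+1$ and $s(\ell)+\ell$ are both admissible.

\paragraph{The map $\theta_k$}
Choose a subset of $G\cap R^{-1}G$ of positive measure with return times greater than $L$, and cut orbits just after each visit to it. Almost every orbit splits into finite \emph{blocks} of length greater than $L$, whose first and last points lie in $G$.

Let $N_k$ be large; it is chosen after all the above data. Call a window $Rz,\dots,R^Nz$ \emph{bad} if $N\ge N_k$, $N\notin\cE_k$, and $\langle\phi_i(R^nz)\rangle_{N,\gamma}>\vep$ for some $i\le k$. Let $E$ be the union of the blocks which meet a bad window. By Lemma~\ref{typical}(a), $\kappa(E)\to0$ as $N_k\to\infty$.

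On an invariant conull Borel set $Z_k\subset Z_{k-1}$, all blocks are finite and the maximal orbit segments in $E$ are finite. We call these segments \emph{runs}. Each run contains a bad window, so its length is at least $N_k$. Consecutive runs are separated by more than $L$ points. Put $\theta_k=\mathrm{id}$ off $E$, and
\[
\theta_k(R^nz):=p_{s(\ell)+n}\quad(1\le n\le\ell)\qquad\text{on each run }Rz,\dots,R^\ell z .
\]

To define $g_k$, partition $I$ into short intervals, and embed the preimage of each interval under $g_{k-1}\circ\theta_k$ into that interval by a Borel injection. If the intervals and $\kappa(E)$ are small enough, $g_k$ lies in the interior of $B_{k-1}$, and we can choose $B_k$.

\paragraph{Verification of (C$_k$)}
Call $z$ a \emph{cut} if it immediately precedes a run, ends a run, or lies in a run and has index $s(\ell)+n\equiv-1\pmod q$. Every jump of $\theta_k$ is a cut. By construction, cuts are more than $L$ steps apart, and at each cut $z$ both $\theta_k(z)$ and $\theta_k(Rz)$ lie in $G$. This gives the separation for $j=k$.

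Let $j<k$. If a jump $z$ of $\Theta_{j,k}$ is not a cut, then $\theta_k(z)$ is a jump of $\Theta_{j,k-1}$. By the definition of $G$, such a $z$ is more than $N_{j-1}$ steps from every cut. Two such points with no cut between them are more than $N_{j-1}$ steps apart, by (C$_{k-1}$). This gives the separation for $j<k$.

Finally, up to a null set, $G\setminus G_k\subset\bigcup_{|n|\le L+1}R^nE$. So $\kappa(G_k)>9/10$ when $N_k$ is large.

\paragraph{Verification of (A$_k$) and (B$_k$)}
Let $z\in Z_k$, $x=\iota_{g_k}(z)$ and $a_n=\phi_i(\theta_kR^nz)$. Unless $R^nz$ is within $k$ steps of a cut, $\Phi_i(\sigma^nx)-c_{i,k}$ differs from $a_n$ by at most $2^{-k}$. For $N\ge L$, the exceptional $n$ form a proportion $O(k/L)=O(2^{-k})$ of $[1,N]$. It is therefore enough to show that $\sum_{n\in J}a_n\bfv(n)=O(2^{-k}N)$ for each interval $J\subset[1,N]$.

In the range (A$_k$), the window $Rz,\dots,R^Nz$ meets at most $3N/N_k\le\gamma N$ runs. Split $J$ into $J_0=\{n\in J:R^nz\notin E\}$ and $J_1=J\setminus J_0$. If $J_0\ne\emptyset$, the window is not bad, so the sum over $J_0$ is at most $\vep N$ in modulus.

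For $J_1$, apply \eqref{basic} to the rotation on $\Z/q\Z$ and the function $f(n)=\phi_i(p_n)$. For $\bfv=1$, take $H=q$; the mean of $f$ has modulus at most $\vep$, by (b). For $\bfv=\mob$, use (F) and Lemma~\ref{momo}(iii) to choose $H$ with $\limsup_N\Delta_H(f,N)<\vep$. Neither $H$ depends on $N_k$, and the last term in \eqref{basic} is $O(H/N_k)$. So for large $N_k$ the sum over $J_1$ is at most $2\vep N$ in modulus. This proves (A$_k$), with a constant that does not depend on earlier steps.

In the range (B$_k$), we have $N\le N_k$. So $J$ splits into at most three intervals, each corresponding to part of a run or to a segment outside $E$. Outside $E$, the $a_n$ are values of $\phi_i$ along an orbit in $Z_{k-1}$, and we use (A$_{k-1}$) and \eqref{constants}. Inside a run, we use (b) if $N\ge q$. If $N<q$, the relevant points $p_n$ form at most two orbit segments in $Z_{k-1}$, and (A$_{k-1}$) applies again. This completes the induction.

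\subsection{Proof of Theorem~\ref{one}}
The functions $g_k$ converge in $L^1$ to some $g\in\bigcap_kO_k$. Fix $k$, and $i,N$ in the range (B$_k$). For $l>k$ we have $|g_l-g_k\circ\Theta_{k+1,l}|\le2^{-k}$ on $Z_l$. By (C$_l$), the jumps of $\Theta_{k+1,l}$ are more than $N_k$ steps apart. So this map sends a window of length $N$ to at most two orbit segments in $Z_k$. Only $O(k)$ positions of the window are within $k$ steps of a jump.

Consequently \eqref{goal} holds for all $x\in\iota_{g_l}(Z_l)$, with an absolute constant independent of $l$. This is a closed condition on $x$, and $m_{g_l}\to m_g$. Hence it holds for all $x\in X_g$.

Put
\[
\cN:=\bigcup_{k\ge1}\Big(\{N_{k-1},\dots,N_k\}\setminus(\cE_{k-1}\cup\cE_k)\Big).
\]
Beyond $N_k$, the complement of $\cN$ lies in $\bigcup_{j\ge k}\cE_j$, which is $2^{1-k}$-thin. So $\cN$ has logarithmic density one. If the Pinsker factor satisfies P1, all $\cE_k$ are empty and $\cN=\N$.

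By \eqref{constants}, the limit $c_i=\lim_kc_{i,k}$ exists. The case $\bfv=1$ of \eqref{goal} shows that, along $\cN$, the ergodic averages of $\Phi_i$ converge to $c_i$ uniformly on $X_g$. Thus $X_g$ is uniquely ergodic, and by \eqref{model} it is a strictly ergodic model of $R$. The case $\bfv=\mob$, together with $\sum_{n\le N}\mob(n)=o(N)$, gives the required convergence for each $\Phi_i$. By density, it holds for every continuous function.\qed

\section{Strong MOMO property for flows}

We now prove Theorem~\ref{flows}. Every ergodic flow is isomorphic to a uniquely ergodic continuous flow on a compact metric space \cite{DE}. Let $(X,(T_t))$ be such a model of $(R_t)$. By Lemma~\ref{momo}(ii), it suffices to prove that $(X,T_1)$ has the MOMO property.

We start, as in the Daboussi--K\'atai--Bourgain--Sarnak--Ziegler method \cite{BSZ}, by restricting a correlation at scale $N$ to the multiples of a prime $p$. We then multiply by a larger prime $q$, which moves the correlation to scale $qN/p$. There the orbit is traversed slowly, and \eqref{S} applies. The hypothesis on joinings is what allows us to pass from the multiples of $q$ back to all integers.

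\subsection{Invariance of joinings}
\begin{Lemma}\label{invariance}
Let $r\ne r'$ be positive rationals, $W_t=T_{rt}\times T_{r't}$ and $k\in\N$. Every $W_k$-invariant probability measure $\rho$ on $X\times X$ is invariant under the flow $(W_t)$.
\end{Lemma}

\begin{proof}
We may assume that $\rho$ is ergodic for $W_k$. Then $\bar\rho=\frac1k\int_0^k(W_t)_*\rho\,dt$ is invariant and ergodic for the flow. By unique ergodicity, it is a joining of $(T_{rt})$ and $(T_{r't})$. After a rational change of time, the hypothesis shows that it has no nonzero rational eigenvalue. So $\bar\rho$ is ergodic for $W_k$. By extremality, $(W_t)_*\rho=\bar\rho$ for a.e.\ $t\in[0,k]$, whence $\rho=\bar\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{flows}}
Suppose that there are an orbital sequence $(x_n)$, a function $f\in C(X)$ with $|f|\le1$, and $N_i\to\infty$ such that
\[
\frac1{N_i}\Big|\sum_{n\le N_i}f(x_n)\bfu(n)\Big|\ge c>0 .
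\]
All limits in $i$ are taken along a fixed free ultrafilter. For $n\ge1$ and $n-1<t\le n$, put $x(t):=T_{t-n}x_n$. Put $F_i(t):=f(x(t))$ for $0<t\le N_i$, and $F_i(t):=0$ for $t>N_i$. For a prime $p$, let $\psi_p(n):=p\one_{p\mid n}-1$. These periodic functions are orthogonal in mean, and $\psi_p^2$ has mean $p-1$.

\paragraph{Dividing by a prime}
Bessel's inequality gives Elliott's dual form of the Tur\'an--Kubilius inequality:
\[
\sum_p\frac1p\Big|\lim_i\frac1{N_i}\sum_nF_i(n)\bfu(n)\psi_p(n)\Big|^2\le1 .
\]
Let $\Lambda_p:=\lim_i\frac p{N_i}\sum_mF_i(pm)\bfu(m)$. Since $\bfu(pm)=\bfu(p)\bfu(m)$ for $p\nmid m$, the limit in the display differs by at most $2/p$ from
\[
\bfu(p)\Lambda_p-\lim_i\frac1{N_i}\sum_nF_i(n)\bfu(n).
\]
So the primes outside $\mathcal P:=\{p:|\bfu(p)\Lambda_p|\ge c/2\}$ have a convergent sum of reciprocals. For $p\in\mathcal P$, both $|\bfu(p)|$ and $|\Lambda_p|$ are at least $c/2$.

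\paragraph{Multiplying by a larger prime}
Fix $D=2^d$ with $d\ge2$. Let $\mathcal Q$ be the set of $q\in\mathcal P$, $q\ge160/c^2$, for which there is $p(q)\in\mathcal P$ with
\[
\frac1D<r_q:=\frac{p(q)}q<\frac4D .
\]
We claim that $\sum_{q\in\mathcal Q}1/q=\infty$. The sum of $1/p$ over the primes in $(2^j,2^{j+1}]$ is of order $1/j$. So the indices $j\geq1$ for which this interval misses $\mathcal P$ satisfy $\sum1/j<\infty$, and the primes in the corresponding intervals $(2^{j+d-1},2^{j+d}]$ have a convergent sum of reciprocals. All other large $q\in\mathcal P$ belong to $\mathcal Q$, which proves the claim. Note also that the fractions $r_q$ are distinct, as they are reduced and have distinct denominators.

For a bounded family $a=(a_i(n))$, write
\[
\E a:=\lim_i\frac1{DN_i}\sum_{n\le DN_i}a_i(n).
\]
For $q\in\mathcal Q$, let $G_q$ be the family $(F_i(r_qn))$, which vanishes for $n>DN_i$. Substituting $n=qm$, we obtain
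\begin{equation}\label{multiples}
\big|\E(q\one_{q\mid n}G_q\bfu)\big|\ge\frac{|\bfu(q)\Lambda_{p(q)}|}{Dr_q}-\frac2q\ge\frac{c^2}{16}-\frac2q\ge\frac{c^2}{20}.
\end{equation}

Next we show that
\begin{equation}\label{orth}
\E\big(G_q\psi_q\cdot\overline{G_{q'}}\,\psi_{q'}\big)=0\qquad(q\ne q'\text{ in }\mathcal Q).
\end{equation}
Put $r=r_q$, $r'=r_{q'}$, $k=qq'$ and $W_t=T_{rt}\times T_{r't}$. For $j\in\Z/k\Z$, let $\rho_j$ be the limit of the empirical measures of the points
\[
\big(x(rn),x(r'n)\big),\qquad n\le N_i/\max(r,r'),\quad n\equiv j\pmod k .
\]
For all but $o(N_i)$ values of $n$, the map $W_1$ sends the $n$th point to the $(n+1)$st. Hence $\rho_{j+1}=(W_1)_*\rho_j$, and $\rho_0$ is $W_k$-invariant. By Lemma~\ref{invariance}, all $\rho_j$ are equal. So $G_q\overline{G_{q'}}$ has the same mean on every residue class modulo $k$. The function $\psi_q\psi_{q'}$ is $k$-periodic with mean zero, and \eqref{orth} follows.

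Since $\E|G_q\psi_q|^2\le q$, a second application of Bessel's inequality gives
\[
\sum_{q\in\mathcal Q}\frac1q\big|\E(G_q\psi_q\bfu)\big|^2\le1 .
\]
Therefore $|\E(G_q\psi_q\bfu)|<c^2/40$ for some $q\in\mathcal Q$. For this $q$, \eqref{multiples} yields
\begin{equation}\label{slow}
|\E(G_q\bfu)|\ge c^2/40 .
\end{equation}

\paragraph{Conclusion}
Let $\omega(s):=\sup_{|t|\le s}\|f\circ T_t-f\|_\infty$ and $H\in\N$. For all but $o(N_i)$ values of $n\le DN_i$, we have
\[
|F_i(r_q(n+h))-F_i(r_qn)|\le\omega(4H/D)\qquad(1\le h\le H).
\]
Shift $n$ by $h$ in \eqref{slow} and average over $h\le H$. This gives
\[
c^2/40\le\omega(4H/D)+\limsup_{N\to\infty}\Delta_H(1,N).
\]
Let $D\to\infty$ and then $H\to\infty$. By \eqref{S} and Lemma~\ref{momo}(iii), the right-hand side tends to zero. This contradiction proves Theorem~\ref{flows}.\qed

\section{Examples}

To prove Corollary~\ref{horo}, we show in both cases that every ergodic joining $\rho$ of $(R_{at})$ and $(R_{bt})$, for real $a,b\ne0$, has no nonzero eigenvalue. Theorem~\ref{flows} then applies to the flow $(R_{st})$ for each $s\ne0$.

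\subsection{Unipotent flows}
Let $R_t$ be translation by $\exp(tU)$, where $U\ne0$ is an ad-nilpotent element of the Lie algebra $\mathfrak g$ of $G$. By Ratner's measure classification theorem \cite{Ra91}, $\rho$ is carried by a single orbit of its stabilizer $L\subset G\times G$. Both marginals of $\rho$ are the Haar measure. So the Lie algebra $\mathfrak l$ of $L$ projects onto $\mathfrak g$ in each coordinate. The radical of $\mathfrak l$ projects to solvable ideals of $\mathfrak g$, which are zero. Hence $\mathfrak l$ is semisimple.

The generator $V=(aU,bU)$ is a nilpotent element of $\mathfrak l$. By the Jacobson--Morozov theorem, $[A,V]=2V$ for some $A\in\mathfrak l$. For each $y\in\R$, the element $\exp(yA)$ preserves $\rho$ and conjugates $\exp(tV)$ to $\exp(e^{2y}tV)$. So the set of eigenvalues of $\rho$ is invariant under all positive dilations. Being countable, it equals $\{0\}$.

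On a compact quotient of $\mathrm{SL}_2(\R)$, the horocycle flow is uniquely ergodic \cite{Fu} and weakly mixing. So each $T_s$, $s\ne0$, is a uniquely ergodic model of itself. The last assertions of Corollary~\ref{horo} now follow from Lemma~\ref{momo}(iii) and \eqref{basic}.

\subsection{Flows with Ratner's property}
A flow has the \emph{finite extension joining property} if each of its ergodic joinings with an ergodic flow is either the product or a finite extension of the latter flow. For weakly mixing flows this follows from Ratner's property \cite{Ra83}, and also from its switchable version \cite{FK}.

Let $(R_t)$ be weakly mixing and have this property. If $\rho$ is the product, it is weakly mixing. Otherwise $\rho$ is a $k$-point extension of $(R_{bt})$ for some $k$. Take an eigenfunction of modulus one, with eigenvalue $\alpha$. The product of its values over a fibre is an eigenfunction of $(R_{bt})$ with eigenvalue $k\alpha$. Hence $\alpha=0$, and Corollary~\ref{horo} is proved.

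For non-trivial smooth time changes of horocycle flows, and for certain Arnol'd flows, the conclusion was known from disjointness of powers \cite{KLU,FF}. The argument above requires no such disjointness.

\end{document}
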